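\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\s{{\bf s}}\def\e{{\bf e}}\def\cc{{\bf c}}
\def\eps{\varepsilon}
\def\cF{{\mathcal F}}\def\cP{{\mathcal P}}\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}\def\cO{{\mathcal O}}\def\cD{{\mathcal D}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}\def\cK{{\mathcal K}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newtheorem{Lemme}{Lemma}
\newtheorem{Theoreme}{Theorem}
\newtheorem{Corollaire}{Corollary}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Natural Boundaries of Multivariable Euler Products\\
with Coefficients Depending on the Prime}
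\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
Bhowmik, Essouabri and Lichtin continued the Euler product
$\prod_p h(p^{-s_1},\dots,p^{-s_n},p)$ to a tube over a polyhedron. For a rational function $h$ with its cyclotomic factors removed, we prove that every boundary point of this tube is singular, provided no irreducible factor of $h$ gives a product in only one variable. More generally, for rational or analytic $h$, each facet either is a natural boundary or reduces to a one variable problem. The proof is unconditional, and it applies when no zeros or poles accumulate at the boundary. As an application we find the domain of meromorphy of the cotype zeta function of $\Z^d$.

\medskip\noindent
{\bf Mathematics Subject Classifications:} 11M32, 11M41, 32D15.\\
{\bf Key words:} Euler product, natural boundary, several variables, zeta functions of groups.}

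\bigskip\noindent{\bf Introduction:}\medskip

Estermann \cite{Est} showed that for an integral polynomial $h$ with $h(0)=1$, the product $\prod_p h(p^{-s})$ has the imaginary axis as natural boundary unless $h$ is cyclotomic. Dahlquist \cite{Dahl} treated analytic $h$. The products that arise from groups and from heights often involve several variables, and also the prime itself. They have the form
$$Z(h;\s)=\prod_p h(p^{-s_1},\dots,p^{-s_n},p).$$
Bhowmik, Essouabri and Lichtin \cite[Theorem 1]{BEL} continued such a product meromorphically to a tube $V$, whose boundary they presumed to be natural. When $h$ does not involve its last variable and is not cyclotomic, they proved this in a weak sense \cite[Theorem 2]{BEL}: the facets cannot all be translated outwards. The strong sense is that every boundary point is singular.

The closest later work is Delabarre's. For polynomials not involving the last variable, he proved the strong statement on each \emph{nondegenerate} facet, meaning one whose associated polynomial has simple roots \cite{Del1}. In \cite{Del2} he set out to treat the products $Z(h;\s)$ that cannot be reduced to one variable. He obtained the strong statement on nondegenerate facets that satisfy a further hypothesis (H). This hypothesis fails, for example, as soon as the monomial $X^{\alpha}$ defining the facet occurs with two different powers of $p$. Without (H) he obtained the weak statement, under an additional coprimality condition. Rational functions of several variables are also the subject of the recent memoir \cite{CV}. We have not had access to its text, and we claim no novelty when $h$ does not involve its last variable.

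The purpose of this paper is to remove all of Delabarre's hypotheses. Our first main result, Theorem \ref{main} in \S1.4, applies to the polynomial and analytic functions of \cite[Theorem 1]{BEL} and to their quotients. It divides the facets into two kinds. Above a \emph{mixed} facet every point is singular. Along any other facet, $Z(h;\s)$ is a function of one variable times a function that continues across. The second, Theorem \ref{rat} in \S1.5, identifies the mixed facets of a rational function. It shows that \emph{$V$ is the exact domain of meromorphy whenever no irreducible factor of $h$ depends on $\s$ through a single linear form}.

What we do not prove is the case $n=1$, where the natural boundary is a conjecture of Rudnick and du Sautoy (see \cite{dSG}, \cite{dSW}, \cite[Conjecture 2]{Del2}). Corollary \ref{red} shows that for rational functions nothing else remains.

The arguments cited above produce zeros or poles that accumulate at the boundary. Bhowmik and Schlage-Puchta \cite{BSP} observed that in one variable there may be none, and \S2.1 shows that the same happens in two. We use the accumulation of local zeros, as in \cite{dSG} and \cite{Del2}, only as a first step. After that, we propagate a supposed continuation along a complex line contained in the boundary. Averaging along this line isolates the primes of a prescribed size, and forces them to be distributed more smoothly than the zeros of $\zeta$ allow. Only classical facts about those zeros are needed. These results occupy Section 1, and Section 2 gives applications.

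\bigskip\noindent{\bf Notations:}
\begin{enumerate}
\item The letter $p$ denotes a prime, $\N_0=\N\cup\{0\}$, and $|\cdot|$ is the $\ell^1$ norm of a vector. For $\s\in\C^n$ we put $\sigma=\Re\s$. To $\nu=(\alpha,j)\in(\N_0^n\setminus\{0\})\times\Z$ we attach the monomial $X^\alpha T^j$ and the form $\ell_\nu(\s)=\la\alpha,\s\ra-j$.

\item Throughout, $h=P/Q$. Each of $P,Q$ is a finite sum $1+\sum_{j\in\Z}h_j(X)T^j$ with $h_j\in\Z[[X_1,\dots,X_n]]$ and $h_j(0)=0$. In the \emph{rational case} the $h_j$ are polynomials and $\cO=\R^n$. In the \emph{analytic case} they converge on the unit polydisc and $\cO=(0,\infty)^n$. The factors $h_p(\s)=h(p^{-s_1},\dots,p^{-s_n},p)$ are meromorphic on $\cO+i\R^n$.

\item $S$ is the set of nonzero exponents occurring in $P$ or $Q$, and
$$B=\{\sigma\in\cO:\ \ell_\nu(\sigma)>0\ \ \forall\nu\in S\},\qquad V=B+i\R^n.$$
The set $B$ is open, convex, and locally polyhedral in $\cO$. A \emph{facet} $\cF$ is the relative interior of an $(n-1)$-dimensional set $\overline B\cap\cO\cap\{\ell_{\nu_0}=0\}$, where $\nu_0=(\alpha_0,j_0)\in S$. (Thus points of $\partial\cO$ are not considered.) On $\cF$ we have $\ell_\nu>0$ for each $\nu\in S$ not proportional to $\nu_0$.

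\item $Z_x$ and $\zeta_x$ are the products $Z=Z(h;\cdot)$ and $\zeta$ restricted to $p>x$, and
$$\cP_x(s)=\sum_{p>x}\frac{\log p}{p^{s}}=-\sum_{m\ge1}\mu(m)\frac{\zeta_x'}{\zeta_x}(ms).$$
This function is meromorphic for $\Re s>0$ and holomorphic for $\Re s>1$.

\item As formal series in $X$,
$$\log h=\sum_\nu b(\nu)X^\alpha T^j,\qquad h=\prod_\nu(1-X^\alpha T^j)^{-\gamma(\nu)}.$$
Here $b(\nu)\in\Q$ and $\gamma(\nu)=\sum_{m\mid\nu}\mu(m)b(\nu/m)/m$. Removing the factors in order of increasing $|\alpha|$ shows that $\gamma(\nu)\in\Z$.

\item A point of $\partial V$ is \emph{regular} if $Z$ extends meromorphically from $V$ to a ball about it, and \emph{singular} otherwise.
\end{enumerate}

\section{The domain of meromorphy of multivariate Euler products}

We recall the continuation to $V$ in \S1.1, and describe the local factor near a facet in \S1.2. Two analytic lemmas follow in \S1.3. The main results are in \S1.4 and \S1.5.

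\subsection{Meromorphic continuation}

The following is \cite[Theorem 1]{BEL}, in a form close to that of \cite{Del1}.

\begin{Lemme}\label{cont}
$Z$ is meromorphic on $V$. If $\cK\subset B$ is compact and $x$ is large in terms of $\cK$, then for $\sigma\in\cK$ and $\e\in\R^n$,
\begin{equation}\label{prod}
Z_x(\s)=\prod_\nu\zeta_x(\ell_\nu(\s))^{\gamma(\nu)},\qquad
-\partial_\e\log Z_x(\s)=\sum_\nu b(\nu)\la\alpha,\e\ra\,\cP_x(\ell_\nu(\s)).
\end{equation}
Both converge normally once finitely many terms are removed, the product having no zeros.
\end{Lemme}

\pf Enlarge $\cK$ so that it is convex and contains an open set of absolute convergence. There is $\eps>0$ such that $\ell_\nu\ge\eps|\alpha|$ on $\cK$ and $|j|\le|\alpha|/\eps$ for all $\nu\in S$. These inequalities persist on the semigroup generated by $S$, which supports $b$ and $\gamma$. Since $\log h$ is bounded for small $X$ and $|T|=1$, we have $b(\nu),\gamma(\nu)\ll C^{|\alpha|}$ for some $C$. Finally $\log\zeta_x(s)$ and $\cP_x(s)$ are $O(x^{2-\Re s})$ for $\Re s\ge2$. It is enough to take $x^\eps>2C$.\fin

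\subsection{The local factor near a facet}

Until the end of \S1.4 we assume $n\ge2$ and fix a facet $\cF$, with exponent $\nu_0=(\alpha_0,j_0)$.

\begin{Definition}
$\cF$ is \emph{mixed} if there is a line $(\alpha,j)+\R\nu_0$, with $\alpha\notin\R\alpha_0$, that contains infinitely many $\nu$ with $b(\nu)\ne0$.
\end{Definition}

Fix $\cc\in\Z^n$ with $\la\alpha_0,\cc\ra>0$. Choose $\sigma^0\in\cF\cap\Q^n$, an integer $q\ge1$ with $q\sigma^0\in\Z^n$, and integral vectors $\e_1,\dots,\e_{n-1}$ spanning the hyperplane $\alpha_0^\perp$. Write
$$\s=\sigma^0+z\cc+\sum_j\lambda_j\e_j,\qquad u=p^{-z},\quad v=p^{-1/q},\quad w_j=p^{-\lambda_j}.$$
For small $\Re z$ and $\Re\lambda$, the tube $V$ is given by $\Re z>0$. The monomial with exponent $\nu$ becomes $u^mw^kv^l$, where
$$m=\la\alpha,\cc\ra,\qquad k_j=\la\alpha,\e_j\ra,\qquad l=q\,\ell_\nu(\sigma^0).$$
The map $\nu\mapsto(m,k,l)$ is linear and injective. We regard $h$ as a function of independent complex variables $u,v,w$, and write $b(m,k,l)$ for the coefficients of $\log h$. Thus $\cF$ is mixed exactly when, for some $l$ and some $k\neq0$, we have $b(m,k,l)\ne0$ for infinitely many $m$.

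For small $\eps>0$, and $v_0$ small in terms of $\eps$, put
\begin{align*}
\cR&=\{(v,w):\ 0<|v|<v_0,\ |v|^\eps<|w_j|<|v|^{-\eps}\ \ \forall j\},\\
\cU&=\{(u,v,w):\ (v,w)\in\cR,\ |v|^\eps<|u|<|v|^{-\eps}\}.
\end{align*}
By Cauchy's inequalities, the Laurent series of a bounded holomorphic function on $\cU$ contains only terms with $l\ge\eps(|m|+|k|)$, and its coefficients are $O(C^l)$.

\begin{Lemme}\label{fact}
For a dense set of $\sigma^0\in\cF$ one can choose $q,\e_j,\eps,v_0$ and $\kappa>0$ so that, on $\cU$,
\begin{equation}\label{factor}
h=F(u,v,w)\prod_a\bigl(1-u\,\omega_a^{-1}e^{\theta_a(v,w)}\bigr)^{n_a}.
\end{equation}
The product is finite, $n_a\in\Z\setminus\{0\}$, and the $\omega_a^{-1}$ are nonzero algebraic integers. The functions $\theta_a$ and $F-1$ are holomorphic and $O(|v|^\kappa)$. At each point of $\cR$ the roots $\omega_ae^{-\theta_a}$ are distinct.
\end{Lemme}

\pf Start from any $\sigma^0$. The terms of $P,Q$ with $l=0$ form polynomials $P_0,Q_0\in1+u\Z[u]$. The other terms have $l\ge1$, $|m|+|k|\ll l$, and coefficients $O(C^l)$. Hence $P-P_0$ and $Q-Q_0$ are $O(|v|^{1/2})$ on $\cU$ when $\eps$ is small.

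Surround the distinct roots of $P_0Q_0$ by small disjoint discs. By Rouch\'e's theorem the zeros in $u$ of $PQ$ lie in these discs, within $O(|v|^\kappa)$ of the centres, for some $\kappa\in(0,1/2]$. Their power sums $\Sigma_j$ are bounded and holomorphic on $\cR$. Let $I$ be the largest number of distinct zeros. The determinant $\det(\Sigma_{j+j'})_{0\le j,j'<I}$ is nonzero exactly where there are $I$ of them.

Replacing $\sigma^0$ by $\sigma^0+\sum\eta_j\e_j$ turns a term $w^kv^l$ of this determinant into $w^kv^{l+q\la k,\eta\ra}$. For small rational $\eta$ outside finitely many hyperplanes, a single term has the least power of $v$. Make this replacement, enlarge $q$, and decrease $\eps$ and $v_0$. That term now dominates, so the determinant has no zero on $\cR$.

The distinct zeros therefore form a finite unramified covering of $\cR$, and $\cR$ is the product of a convex set and a torus. As in the Abhyankar--Jung theorem, the covering becomes trivial after extracting roots of $v$ and the $w_j$. This amounts to multiplying $q$ and the $\e_j$ by an integer. Write the sheets as $u=\omega_ae^{-\theta_a}$, with $\omega_a$ the centre of the relevant disc. The order $n_a$ of $h$ is constant along each sheet, and we discard those with $n_a=0$.

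The function $F$ defined by (\ref{factor}) is holomorphic. Since $P_0/Q_0=\prod(1-u/\omega_a)^{n_a}$, we have $F=1+O(|v|^\kappa)$ outside the discs. The maximum principle gives the same bound inside.\fin

Say that $\theta_a$ \emph{moves} if it depends on $w$. Let $\Omega$ be the set of the $\omega_a$ for which $\theta_a$ moves, and put
$$\psi_{\omega,d}=\sum_{a:\ \omega_a=\omega}n_a\theta_a^d=\sum_k\psi_{\omega,d,k}(v)w^k=\sum_{k,l}\psi_{\omega,d,k,l}\,w^kv^l .$$

\begin{Lemme}\label{move}
(i) $\omega\in\Omega$ if and only if some $\psi_{\omega,d}$ depends on $w$.

(ii) $\Omega$ is stable under Galois conjugation. It is nonempty if and only if $\cF$ is mixed.
\end{Lemme}

\pf If no $\psi_{\omega,d}$ depends on $w$, then $\sum_{\omega_a=\omega}n_a\theta_a^{d-1}\partial_{w_j}\theta_a=0$ for all $d\ge1$ and all $j$. These $\theta_a$ are distinct, so Vandermonde's determinant gives $\partial_{w_j}\theta_a=0$. The converse is clear.

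For (ii), expand the logarithm of (\ref{factor}) with $|u|$ small and fixed and $v\to0$. We find
\begin{equation}\label{supp}
b(m,k,l)=0\quad\mbox{unless}\quad l\ge\eps\bigl(|k|+\max(0,-m)\bigr),
\end{equation}
and, for $m>l/\eps$,
\begin{equation}\label{exppoly}
-m\,b(m,k,l)=\sum_\omega\omega^{-m}\sum_{0\le d\le l/\kappa}\psi_{\omega,d,k,l}\frac{m^d}{d!}.
\end{equation}
An exponential polynomial is determined by its values at large integers. By (i), $\Omega$ is the set of $\omega$ that really occur in (\ref{exppoly}) for some $(k,l)$ with $k\ne0$. Both assertions follow, since the left side is rational.\fin

\subsection{Two analytic lemmas}

The first is a classical observation of Hartogs.

\begin{Lemme}\label{hartogs}
Let $\Lambda\subset\C$ be a domain containing $0$. Let $f$ be holomorphic on
$\{|z-it_0|<\delta,\ \Re z>0\}\times\Lambda$. If $f$ extends holomorphically to $(it_0,0)$, then it extends holomorphically to each point of $\{it_0\}\times\Lambda$.
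\end{Lemme}

\pf Write $f=\sum_jf_j(\lambda)(z-it_0-\eta)^j$ with $\eta>0$ small. For each $\eta'<\eta$ we have $f_j\ll\eta'^{-j}$ on compact subsets of $\Lambda$. Near $\lambda=0$ we have $f_j\ll(2\eta)^{-j}$. On a given compact set the two constants theorem yields $f_j\ll(\eta'^{1-\beta}(2\eta)^\beta)^{-j}$, where $\beta>0$ does not depend on $\eta'$. For $\eta'$ close to $\eta$ the radius so obtained exceeds $\eta$.\fin

The second expresses the irregularity of the primes. It is close in spirit to Tur\'an's method of detecting zeros. Let $\rho$ run over the nontrivial zeros of $\zeta$, with multiplicity. We use three facts.
\begin{enumerate}
\item[(Z1)] For $t\ge2$ there are $O(\log t)$ zeros with $|\Im\rho-t|\le1$. For $\Im s=t$ and $\Re s\ge-1$, the function $(\zeta'/\zeta)(s)$ equals the sum of $(s-\rho)^{-1}$ over these zeros, plus $O(\log t)$ \cite[Theorems 9.2, 9.6(A)]{Tit}.
\item[(Z2)] For each $\eta>0$ there is $c>0$ such that only $O(H^{1-c})$ zeros have $|\Re\rho-\frac12|>\eta$ and $0<\Im\rho\le H$ \cite[Theorem 9.17]{Tit}.
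\item[(Z3)] For fixed real $y>1$, we have $\sum_{0<\Im\rho\le H}y^\rho=-\frac{H}{2\pi}\Lambda(y)+O(\log H)$. Here $\Lambda(y)=\log p$ if $y$ is a positive integral power of $p$, and $\Lambda(y)=0$ otherwise \cite{Lan}.
\end{enumerate}

\begin{Lemme}\label{irreg}
Let $g_k(v)=\sum_{l\ge0}g_{k,l}v^l$, for finitely many $k\in\N$, be power series that are not all zero and have radius of convergence greater than $p_0^{-1/q}$. Set
$$\cD(s)=\sum_k\sum_{p>p_0}g_k(p^{-1/q})\,p^{-ks}\log p .$$
There is no family of functions $\cD_t$, holomorphic on $|\Im s-t|<3$ for all large $t$, such that for every $A>0$
\begin{equation}\label{approx}
|\cD_t(s)|\le t^{O_A(1)}\ \ (|\Re s|\le A),\qquad
\cD(s)-\cD_t(s)\ll_At^{-A}\ \ (|s-4-it|\le1).
\end{equation}
\end{Lemme}

\pf We have $\cD(s)=\sum g_{k,l}\cP_{p_0}(ks+l/q)$. Let $\sigma_0<\sigma_3$ be the maxima of $-\frac l{qk}$ and of $\frac1{2k}-\frac l{qk}$ over the pairs with $g_{k,l}\neq0$. Fix $\sigma_1\in(\sigma_0,\sigma_3)$. On $\Re s\ge\sigma_1$, the function $\cD$ is a bounded holomorphic function plus finitely many terms
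$$-g_{k,l}\,\mu(m)\,\frac{\zeta'}{\zeta}\bigl(m(ks+l/q)\bigr).$$
Such a term has the critical line $\Re s=\frac1{2mk}-\frac l{qk}$. Call it \emph{leading} if this line is $\Re s=\sigma_3$. The leading terms have $m=1$ and distinct values of $k$.

Fix $\sigma_2\in(\sigma_1,\sigma_3)$ to the right of all the other critical lines. Let $2\eta$ be its distance to the nearest critical line. Call a nonreal pole of a term \emph{stray} if it is farther than $\eta$ from the critical line of that term.

Suppose the $\cD_t$ exist. For a large integer $t$ let $\Pi_t(s)=\prod(s-\rho^*)$, taken over the poles $\rho^*$ of the individual terms with $|\Im\rho^*-t|\le4$. By (Z1), $\Pi_t$ has degree $O(\log t)$, and $\Pi_t(\cD-\cD_t)$ is holomorphic and at most $t^{O(1)}$ on $\sigma_1<\Re s<6$, $|\Im s-t|<3$. The two constants theorem and (\ref{approx}) give, for every $A$,
\begin{equation}\label{tiny}
\Pi_t(\cD-\cD_t)\ll_At^{-A}\qquad(\sigma_2\le\Re s\le5,\quad t\le\Im s\le t+2).
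\end{equation}
Since the logarithm is locally integrable, averaging gives $\tau_t\in(t,t+1)$ with
$$\prod_{|\Im\rho^*-\tau_t|\le1}|\Im\rho^*-\tau_t|\ge t^{-O(1)}.$$

Suppose $\Pi_t$ involves no stray pole. Then $|\Pi_t|\ge t^{-O(1)}$ on the boundary of the rectangle $[\sigma_2,5]\times[\tau_t,\tau_{t+1}]$. The poles inside are precisely those of the leading terms at these heights. For fixed $y>1$, integrate $(\cD-\cD_t)y^s$ around the rectangle. By (\ref{tiny}), the residues of $\cD(s)y^s$ inside have sum $O(1/t)$.

Now add over $H\le t<2H$. By (Z2) only $O(H^{1-c})$ values of $t$ involve a stray pole, and each accounts for $O(\log H)$ zeros. Hence
$$\sum_{(k,l)\ {\rm leading}}\frac{g_{k,l}}k\sum_{kH<\Im\rho\le2kH}y^{(\rho-l/q)/k}=o(H).$$
Let $(k_1,l_1)$ be the leading pair with least $k$, and take $y=2^{k_1}$. For $k>k_1$ we have $1<y^{1/k}<2$. So (Z3) shows that the left side is
$-\frac{H\log2}{2\pi}g_{k_1,l_1}2^{-l_1/q}+O(\log H)$, a contradiction.\fin

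\subsection{The natural boundary}

\begin{Theoreme}\label{main}
Let $h$ be rational or analytic, as in the Notations, and let $\cF$ be a facet.

(i) If $\cF$ is mixed, every point of $\cF+i\R^n$ is singular for $Z(h;\s)$.

(ii) Otherwise each point of $\cF+i\R^n$ is the centre of a ball $U$ such that
$Z(h;\s)=Z^{(1)}(\la\alpha_0,\s\ra)\,Z^{(2)}(\s)$ on $U\cap V$. Here $Z^{(1)}$ is a function of one variable and $Z^{(2)}$ is meromorphic on all of $U$.
\end{Theoreme}

\noindent{\bf Proof of (ii):} At a point $\sigma^0$ given by Lemma \ref{fact}, no $\theta_a$ moves. So the $b(m,k,l)$ with $k\ne0$ are Laurent coefficients of $\log F$. It follows that $\sigma=\sigma^0$ satisfies
$$\inf\{\ell_\nu(\sigma)/|\alpha|:\ b(\nu)\ne0,\ \alpha\notin\R\alpha_0\}>0.$$
This condition is open and convex in $\sigma$, and such $\sigma^0$ are dense in $\cF$. It therefore holds near every point of $\cF$. For large $x$, the proof of Lemma \ref{cont} shows that
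$Z^{(2)}=\prod_{p\le x}h_p\prod_{\alpha\notin\R\alpha_0}\zeta_x(\ell_\nu)^{\gamma(\nu)}$
is meromorphic on a ball $U$ about the given point. By (\ref{prod}), the derivatives of $Z/Z^{(2)}$ along $\alpha_0^\perp$ vanish on an open subset of the convex set $U\cap V$, hence on all of it.

\medskip\noindent{\bf Proof of (i):} Suppose some point of $\cF+i\R^n$ is regular. The regular points form an open set, stable under complex conjugation. So we may take the point to be $\sigma^0+it_0\cc$, with $t_0>0$ and with $\cc,\sigma^0$ as in Lemma \ref{fact}. Choose $\delta$ small, with $8q\delta\le\eps$, so that $Z$ extends meromorphically to the box
$$U=\{|\Re z|,\ |\Im z-t_0|,\ |\Re\lambda_j|,\ |\Im\lambda_j|<4\delta\}.$$
Let $p_0$ be large. Then $Z_{p_0}$ also extends to $U$. For $p>p_0$, formula (\ref{factor}) describes $h_p$ on the whole tube $|\Re z|,|\Re\lambda_j|<4\delta$. We shall construct a family that Lemma \ref{irreg} forbids.

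\step{Step 1: The moving roots lie outside the unit disc.}
Let $\theta_a$ move. For large $p$ the function
$$z_p(\lambda)=\frac{\theta_a(p^{-1/q},p^{-\lambda})-\log\omega_a}{\log p}\qquad(|\Re\lambda_j|<4\delta)$$
is nonconstant, and has period $2\pi i/\log p$ in each variable. Choose the value of $\log\omega_a$, depending on $p$, so that $z_p\to it_0$ uniformly. The factor $h_p$ has order $n_a\ne0$ along the graph $\Gamma_p=\{z=z_p(\lambda)\}\cap U$.

No open piece of $\Gamma_p$ lies in a hyperplane, because an affine function with these periods is constant. No open piece lies in the divisor of $h_{p'}$, where $p'>p_0$ and $p'\ne p$. Otherwise $z_p$ would also have the periods $2\pi i/\log p'$, and would again be constant. Lemma \ref{cont} now shows that if $\Gamma_p$ meets $V$, it is a component of the divisor of $Z_{p_0}$. The $\Gamma_p$ are distinct and accumulate at $(it_0,0)$, so this happens for only finitely many $p$.

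By periodicity, $\Re z_p\le0$ on the whole tube for large $p$. In other words $|\omega_ae^{-\theta_a}|\ge1$. Letting $p\to\infty$ gives $|\omega|\ge1$ for all $\omega\in\Omega$. By Lemma \ref{move}(ii) and Kronecker's theorem, there is $D\in\N$ with $\omega^D=1$ for all $\omega\in\Omega$. In particular $\Re\theta_a\le0$.

We need this with a margin. Let $|\Re\lambda_j|\le2\delta$. By the Borel--Carath\'eodory inequality, on the polydisc of radius $\delta$ about $\lambda$ the function $\theta_a$ differs from its central value by at most $2|\Re\theta_a(p^{-1/q},p^{-\lambda})|$. For large $p$ this polydisc contains a full period in each variable. So the same bound holds for each term $\theta_{a,k}(v)w^k$, $k\ne0$, of the Laurent expansion of $\theta_a$. One of these $\theta_{a,k}$ is a nonzero power series. Hence, for some $K$ and all large $p$,
\begin{equation}\label{margin}
\Re\theta_a(p^{-1/q},p^{-\lambda})\le-p^{-K}\qquad(|\Re\lambda_j|\le2\delta).
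\end{equation}

\step{Step 2: A logarithmic derivative in two variables.}
Since $\cF$ is mixed, Lemma \ref{move} gives $\omega^*\in\Omega$ and $d_0\ge1$ such that $\psi_{\omega^*,d_0}$ depends on $w$. This remains true after the substitution $\lambda_j=m_j\lambda$, $w_j=w^{m_j}$, for all integral vectors $(m_j)$ outside finitely many hyperplanes. Write $Z_{p_0}=f_1/f_2$ near $(it_0,0)$, with $f_1,f_2$ holomorphic. The allowed directions are dense among real directions, so we can choose one for which $f_1f_2$ does not vanish identically on the $(z,\lambda)$-plane.

From now on $\lambda,w,k$ are scalars. After decreasing $\eps,\delta,v_0$ and increasing $p_0$, formulas (\ref{factor})--(\ref{exppoly}) and (\ref{margin}) remain valid. Changing the sign of $\lambda$ if needed, we have $\psi_{\omega^*,d_0,k_0}\ne0$ for some $k_0\ge1$. The function
$$G(z,\lambda)=-\partial_\lambda\log Z_{p_0}$$
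is meromorphic on the two-dimensional box $U$. No line $z={\rm const}$ is polar for it. Its term at $p$ is $R\log p$, where
\begin{equation}\label{R}
R=w\partial_w\log h=w\partial_w\log F-\sum_an_a\frac{u\,w\partial_w\theta_a}{\omega_ae^{-\theta_a}-u}=\sum_{m,k,l}k\,b(m,k,l)u^mw^kv^l .
\end{equation}
Only the moving roots appear here. By (\ref{exppoly}), each series $\sum_mk\,b(m,k,l)u^m$ is a rational function whose nonzero poles are $D$-th roots of unity. (The terms with $d=0$ vanish when $k\neq0$.)

Let $R^*$ be the part of (\ref{R}) with $l>4q$, and put $\Delta=|1-u^D|$. We claim that for $p>p_0$, $0<\Re z\le2\delta$ and $|\Re\lambda|\le2\delta$,
\begin{equation}\label{bounds}
(u\partial_u)^jR\ll_j\max(\Delta,p^{-1})^{-K_j},\qquad (u\partial_u)^jR^*\ll_jp^{-2}\Delta^{-K_j},
\end{equation}
with increasing constants $K_j$. A denominator in (\ref{R}) has modulus at least $p^{-K}$, by (\ref{margin}). It also has modulus at least $\Delta/D-O(|v|^\kappa)$. This gives the first bound.

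For the second, suppose that $\Delta\ge|v|^{\kappa/4}$. Then $\tau\mapsto(u\partial_u)^jR(u,\tau v,w)$ is holomorphic and $O(\Delta^{-j-1})$ on $|\tau|\le|v|^{-1/2}$. Its Taylor remainder at $\tau=1$, after the terms of degree at most $4q$, is therefore $O(p^{-2}\Delta^{-j-1})$. If instead $\Delta<|v|^{\kappa/4}$, then $p$ is at most a power of $1/\Delta$. It then suffices to bound separately $R$ and the finitely many rational functions that make up $R-R^*$.

Write $R=\sum_{k\ne0}R_kw^k$ and $R^*=\sum_{k\ne0}R^*_kw^k$. By Cauchy's inequality,
\begin{equation}\label{fourier}
\mbox{$R_k$ and $R_k^*$ satisfy (\ref{bounds}) with the extra factor $p^{-\delta|k|}$.}
\end{equation}
Finally, apply (\ref{prod}) with $x$ large, restore the primes $p_0<p\le x$, and regroup. For $0<\Re z<2\delta$ and $|\Re\lambda|<2\delta$ we get
\begin{equation}\label{G}
G=\sum_{l\le4q}\ \sum_{k\ne0}\ \sum_m k\,b(m,k,l)\,\cP_{p_0}(mz+k\lambda+l/q)+G^*,\qquad G^*=\sum_{p>p_0}R^*\log p .
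\end{equation}
By (\ref{supp}), only finitely many pairs $(k,l)$ occur, and all the arguments have positive real part. By (\ref{bounds}), $G^*$ is holomorphic.

We now fix $p_0$ for good, and also a positive multiple $J_0$ of $k_0$ with $e^{-2\pi iJ_0/(Dk_0)}=\omega^*$. For positive $k\mid J_0$ put
\begin{equation}\label{gkd}
\omega(k)=e^{-2\pi iJ_0/(Dk)},\qquad g_{k,d}=-\frac{k^{d+1}}d\,\psi_{\omega(k),d,k},\qquad\eta=\frac{\kappa}{4qJ_0}.
\end{equation}
Thus $g_{k_0,d_0}\neq0$.

\step{Step 3: Propagation along the boundary.}
Let $N\ge d_0$ be any integer. \emph{From here on constants may depend on $N$, but $p_0$ and the data (\ref{gkd}) do not.} Choose an integer $r>N+K_N$ that also exceeds the orders of the nonzero poles of $\sum_mk\,b(m,k,l)u^m$ for $l\le4q$. Put $L=2Dr^2t_0$, and let $M\ge Dr^2$ be large.

Split the triple sum in (\ref{G}) as $G^0+G^++G^-$. Here $G^0$ is the finite part with $m\le M|k|$, and $G^\pm$ is the part with $m>M|k|$ and $\pm k>0$. The series $G^\pm$ is meromorphic for $\Re z>0$, $\pm\Re\lambda>-2\delta$. We claim that for large $M$ it is holomorphic on
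\begin{equation}\label{strip}
0<\Re z<\delta,\qquad|\Im z-t_0|<\delta,\qquad\pm\Re\lambda>-\delta,\qquad|\Im\lambda|<L .
\end{equation}

Its poles lie on lines $mz+k\lambda+l/q=\beta$ with $\Re\beta\le1$. A polar line that meets (\ref{strip}) crosses $\lambda=\mp\delta$ at a point with $0<\Re z\le1/M$ and $|\Im z-t_0|\le\delta+L/M$. This point lies in a fixed compact subset of $U$. The slope $m/k$ distinguishes the line from the polar lines of $G^0$ and $G^\mp$, so it is polar for $G$. Only finitely many polar lines of $G$ meet that compact set. The claim follows once $M$ exceeds all their ratios $|m/k|$.

Hence $\widetilde G=G-G^0$ is holomorphic where both sets (\ref{strip}) overlap. It is meromorphic at $(it_0,0)$, and $z=it_0$ is not polar for it. Any other polar curve through this point would enter $\Re z>0$, by the open mapping theorem. So $\widetilde G$ is holomorphic at $(it_0,0)$. By Lemma \ref{hartogs} there is $\eps_1>0$ such that
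\begin{equation}\label{holo}
z\mapsto\widetilde G(z,D\tau z)\mbox{ is holomorphic and bounded on }|z-it_0|<2\eps_1,\mbox{ uniformly for }0\le\tau\le r^2 .
\end{equation}

Let a subscript $x$ denote restriction to the primes $p>x$, and let $\cT f(z,\lambda)=f(z,\lambda+Dz)$. The shift $\cT$ multiplies $w^k$ by $u^{Dk}$. So for $r\le r'\le r^2$, our choice of $r$ and $M$ makes
$$W_x^\pm=(1-\cT)^{r'}G_x^\pm$$
a \emph{finite} linear combination of functions $\cP_x(mz+k\lambda+l/q)$ with $m\ge0$, $\pm k>0$, $l\ge1$. Its coefficients do not depend on $x$.

The function $W^\pm_{p_0}$ has no pole on $\{it_0\}\times\pm[0,2]$. Indeed, a polar line would enter $\Re z>0$, contrary to the holomorphy of $G^\pm$ on (\ref{strip}). Decreasing $\eps_1$, we obtain
\begin{equation}\label{W}
\partial_z^jW_x^\pm(z,\lambda)\ll x^{2-|\lambda|}\qquad(j\le N,\ \ |z-it_0|\le\eps_1,\ \ \Re z>0,\ \ \pm\lambda\ge0).
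\end{equation}
For $|\lambda|\ge2$ this follows from the Dirichlet series. For $|\lambda|\le2$ it follows on subtracting the terms with $p\le x$ from $W^\pm_{p_0}$.

\step{Step 4: Isolating the primes of a given size.}
Let $\eps_2>0$ be small, let $Y$ be large, and put $x=e^{2Y}$. Consider the points $y$ and the integers $J$ with
\begin{gather}
|\Re y-Y|\le\eps_2Y,\qquad\Im y=e^{-\eta Y},\label{y}\\
J=J_0\varpi,\qquad\varpi\equiv1\ ({\rm mod}\ D)\mbox{ prime},\qquad\Bigl|\frac{2\pi J}{DY}-t_0\Bigr|\le\eps_2 .\label{J}
\end{gather}
For given $J$ we link $z$ and $y$ by $Dzy=2\pi iJ$. Then $|z-it_0|\le\eps_1$ and $0<\Re z<1/Y$. Call a function of $z$ \emph{negligible} if its derivatives of orders $0,\dots,N$ are $O(e^{5Y})$ at these points. Define
$$\cA f(z,\lambda)=\int_0^1f(z,\lambda+D\tau z)e^{2\pi iJ\tau}\,d\tau,\qquad\cB=1-(1-\cA^r)^r .$$
The operator $\cB$ is a fixed linear combination of the $\cA^{r'}$ with $r\le r'\le r^2$. By (\ref{holo}), $\cB\widetilde G(z,0)$ is negligible. We compute it from
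$$\widetilde G=G_x^++G_x^-+G_x^*-\sum_{p_0<p\le x}R^0\log p+\sum_{p_0<p\le x}R\log p,$$
where $R^0$ is the Laurent polynomial that corresponds to $G^0$. The sum involving $R^0$ has derivatives $O(xY^{N+1})$, so its contribution is negligible.

\medskip\noindent\emph{The terms $G_x^\pm$.} Integration by parts gives $\cT-1=Dz(\partial_\lambda+y)\cA$. As $\lambda\to\pm\infty$, the function $G_x^\pm$ and its $\lambda$-derivatives are $O_{x,z}(x^{-|\lambda|})$, and $0<\Re y<\log x$. Taylor's formula, applied to $e^{y\lambda}\cA^{r'}G_x^\pm$, therefore gives
$$\cA^{r'}G_x^\pm(z,0)=(Dz)^{-r'}\int_0^{\pm\infty}\frac{\lambda^{r'-1}}{(r'-1)!}\,e^{y\lambda}\,W_x^\pm(z,\lambda)\,d\lambda .$$
By (\ref{W}) the derivatives are $O(x^2Y^N)$, so this is negligible.

\medskip\noindent\emph{The term $G_x^*$.} The operator $\cA$ multiplies $w^k=p^{-k\lambda}$ by $E(\chi)$, where
$$E(\chi)=\frac{1-e^{-\chi}}\chi,\qquad\chi=Dkz\log p-2\pi iJ=Dz(k\log p-y).$$
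So $\cB$ multiplies it by $E_r(\chi)=1-(1-E(\chi)^r)^r$. Now $e^{-\chi}=u^{Dk}$, and $|1-u^{Dk}|\le|k|\Delta\,p^{D|k|\Re z}$. Hence
\begin{equation}\label{kill}
\partial_z^jE_r(\chi)\ll(\log p)^j\,|k|^{O(1)}\,p^{\delta|k|/2}\,\Delta^{r-N}\qquad(|\chi|\ge1,\ j\le N).
\end{equation}
The power of $\Delta$ absorbs the loss in (\ref{bounds}). For $p>x$ and $k\ne0$ we always have $|\chi|\ge1$. By (\ref{fourier}) and (\ref{kill}), the derivatives of $\cB G_x^*(z,0)$ are $O(1)$.

\medskip\noindent\emph{The remaining sum.} We now know that
\begin{equation}\label{head}
\sum_{p_0<p\le x}\ \sum_{k\ne0}R_k(u,v)E_r(\chi)\log p
\end{equation}
is negligible. Fix a point $z$. A term whose derivatives there are $O(Y^{N+1}|k|^{O(1)}2^{-\delta|k|/2})$ will be called \emph{small}. The sum of all the small terms is $O(xY^{N+1})$. There are four cases. In the last three $|\chi|<1$, so $k>0$ and $k\log p=y+O(1)$.
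\begin{enumerate}
\item[(a)] $|\chi|\ge1$. The term is small, by (\ref{fourier}) and (\ref{kill}).
\item[(b)] $|\chi|<1$ and $k\nmid J$. Since $u^D=e^{-(\chi+2\pi iJ)/k}$, we have $\Delta\gg1/k$. The term is small by (\ref{fourier}).
\item[(c)] $|\chi|<1$, $k\mid J$ and $k\nmid J_0$. Then $\varpi\mid k$, so $k\gg Y$ and $p=O(1)$. The term is small by (\ref{fourier}).
\item[(d)] $|\chi|<1$ and $k\mid J_0$.
\end{enumerate}

In case (d) put $\xi=\chi/(Dk)$. Since $\varpi\equiv1\pmod D$, we have $u=\omega(k)e^{-\xi}$, with $|\xi|<1/D$. By (\ref{R}), up to a function with bounded $\xi$-derivatives, $R$ equals
$$-\sum_{a:\ \omega_a=\omega(k)}n_a\frac{w\partial_w\theta_a}{\xi-\theta_a}
=-\sum_{d=1}^{N+1}\frac{w\partial_w\psi_{\omega(k),d}}{d\,\xi^d}-\sum_{a:\ \omega_a=\omega(k)}n_a\frac{\theta_a^{N+1}\,w\partial_w\theta_a}{\xi^{N+1}(\xi-\theta_a)} .$$
Here $|\xi|\gg e^{-\eta Y}$ by (\ref{y}). Also $\theta_a\ll p^{-\kappa/q}\le e^{-2\eta Y}$, because $\log p\ge Y/(2J_0)$. So the last sum has bounded $\xi$-derivatives up to order $N$.

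Take the coefficient of $w^k$ on $|w|=1$. Since $E_r-1$ vanishes at $0$ to order $r\ge N+1$, the functions $(E_r(\chi)-1)\xi^{-d}$ have bounded $\xi$-derivatives. Since $\xi=z(k\log p-y)/k$, the term in case (d) differs by a small term from
$$\sum_{d=1}^{N+1}\frac{g_{k,d}(p^{-1/q})\log p}{z^d(k\log p-y)^d}.$$
When $k\mid J_0$ and $|\chi|\ge1$, this last expression is itself small. We conclude that
\begin{equation}\label{Cd}
\sum_{d=1}^{N+1}z^{-d}\,\cC_d(y)\ \mbox{ is negligible, where }\
\cC_d(y)=\sum_{k\mid J_0}\ \sum_{p_0<p\le x}\frac{g_{k,d}(p^{-1/q})\log p}{(k\log p-y)^d}.
\end{equation}

The derivatives of $z$ with respect to $y$ are bounded, so the same estimate holds for $y$-derivatives. The $\cC_d$ do not depend on $J$, and $z^{-d}=(Y/J)^d\,(Dy/(2\pi iY))^d$. By the prime number theorem for progressions, at least $N+1$ integers $J$ satisfy (\ref{J}). Their values $Y/J$ are of order $1$ and are spaced $\gg1/Y$ apart. Inverting the Vandermonde system costs only a power of $Y$. So, on the segment (\ref{y}),
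\begin{equation}\label{smooth}
\cC_{d_0}^{(j)}(y)\ll_Ne^{6Y}\qquad(0\le j\le N).
\end{equation}
The essential point is that the exponent $6$ does not depend on $N$.

\step{Step 5: The contradiction.}
Let $\cD$ be the series of Lemma \ref{irreg} with $g_k=g_{k,d_0}$ for $k\mid J_0$. For real $Y$ put
$$\Theta(y)=e^{-sy-(y-Y)^2},\qquad
\Phi(s,Y)=\sum_{k\mid J_0}\sum_{p>p_0}g_k(p^{-1/q})\,\Theta^{(d_0-1)}(k\log p)\log p .$$
This is entire in $s$. For bounded $\Re s$, large $t$ and $|\Im s-t|<3$, we have
\begin{equation}\label{triv}
\Phi\ll t^{d_0}e^{(2-\Re s)Y}\quad(Y\ge0),\qquad\Phi\ll t^{d_0}e^{-Y^2/2}\quad(Y\le0).
\end{equation}
For $\Re s>2$, integrating term by term gives $\int_\R\Phi\,dY=\sqrt\pi\,(-s)^{d_0-1}\cD(s)$. Define
$$\cD_t(s)=\frac{(-s)^{1-d_0}}{\sqrt\pi}\int_{-\infty}^{\eta^{-1}\log t}\Phi(s,Y)\,dY .$$
This family does not depend on $N$. By (\ref{triv}) it satisfies the first condition in (\ref{approx}).

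Now let $|s-4-it|\le1$ and $Y\ge\eta^{-1}\log t$. The primes $p>e^{2Y}$ contribute $O(t^{d_0}e^{-Y^2/2})=O(t^{-N})$ to $\Phi$. By the residue theorem, the rest of $\Phi$ is a constant times the difference of the integrals of $\cC_{d_0}\Theta$ along the lines $\Im y=-1$ and $\Im y=e^{-\eta Y}$.

The first integral is $O(e^{-t}e^{3Y})$. On the second line $t\,\Im y\le1$, so $|e^{-sy}|\ll e^{-\Re s\,\Re y}$. Integrate by parts $N$ times, gaining a factor $s^{-N}$. On the segment (\ref{y}) use (\ref{smooth}). Elsewhere the trivial bound $\cC_{d_0}^{(j)}\ll e^{O_N(Y)}$ is absorbed by the Gaussian. Thus
$$\Phi(s,Y)\ll_Nt^{-N}e^{6Y}.$$
Use this for $Y\le A\log t$, and (\ref{triv}) for larger $Y$. We obtain
$$\cD(s)-\cD_t(s)\ll_{N,A}t^{6A-N}+t^{d_0-A}.$$
Since $A$ and $N$ are arbitrary, the second condition in (\ref{approx}) holds as well. As $g_{k_0}\ne0$, this contradicts Lemma \ref{irreg}, and Theorem \ref{main} is proved.\fin

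\subsection{Rational functions}

In the rational case take $P$ and $Q$ coprime, and factor them in $\Z[X,T,T^{-1}]$. Each irreducible factor $f$ can be normalized so that $f(0,T)=1$. Its \emph{rank} is the dimension of the span of the exponents $\alpha$ of $X$ that occur in it. Thus $f$ has rank one exactly when it is a polynomial in $T^{\pm1}$ and a single monomial $X^\alpha$.

Call $f$ \emph{cyclotomic} if it divides some $1-X^\alpha T^j$. Such factors have rank one. They contribute finitely many Riemann zeta factors to $Z$, and so may be removed at the outset.

The set $B$ is unchanged if $S$ is replaced by the nonzero exponents of the irreducible factors. This is because, for the weight $\ell_\nu(\sigma)$, the part of least weight of a product is the product of the parts of least weight. Say that $f$ \emph{belongs to} $\cF$ if one of its nonzero exponents is proportional to $\nu_0$. At least one factor belongs to each facet.

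\begin{Theoreme}\label{rat}
Let $h=P/Q$ be rational, with $P,Q$ coprime. A facet is mixed if and only if an irreducible factor of rank at least $2$ belongs to it.

In particular, if all the irreducible factors of $P$ and $Q$ have rank at least $2$, then every point of $\partial V$ is singular for $Z(h;\s)$.
\end{Theoreme}

\pf We may assume $n\ge2$, and use the coordinates of Lemma \ref{fact} with $\eps$ small. Each factor has the form $f_0(u)+O(|v|^{1/2})$, and $f_0\ne1$ exactly when $f$ belongs to $\cF$. If all the factors that belong to $\cF$ have rank one, they do not involve $w$, and the others have no zero on $\cU$. Then no root moves, and $\cF$ is not mixed.

Conversely, let $f$ belong to $\cF$. By Rouch\'e's theorem it vanishes on one of the sheets $u=\omega e^{-\theta}$. The monomial map $(u,v,w)\mapsto(X,T)$ is a local biholomorphism of tori, so no polynomial coprime to $f$ vanishes on this sheet. In particular the sheet occurs in (\ref{factor}).

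Suppose $\cF$ is not mixed, so that $\theta$ does not move. Write $f=1+\sum f_\nu X^\alpha T^j$. For each of the vectors $\e=\e_1,\dots,\e_{n-1}$, the derivative $\sum f_\nu\la\alpha,\e\ra X^\alpha T^j$ also vanishes on the sheet. It is therefore divisible by $f$. The quotient is constant, by comparison of Newton polytopes, and it is zero, by comparison of constant terms. Hence every exponent $\alpha$ of $f$ lies in $\R\alpha_0$, and $f$ has rank one.

The last assertion follows from Theorem \ref{main}, since the facets are dense in $\partial B$ and the singular set is closed.\fin

\begin{Corollaire}\label{red}
Consider the statement: for every rational $h$ in lowest terms without cyclotomic factors, all points of $\partial V$ are singular. It holds for every $n$ if and only if it holds for $n=1$. The same is true for polynomials.
\end{Corollaire}

\pf Only a facet $\cF$ that is not mixed needs attention. Let $\alpha_1$ be the primitive vector on the ray of $\alpha_0$. By Theorem \ref{rat}, the factors belonging to $\cF$, taken with their exponents in $h$, have a product $h_1(X^{\alpha_1},T)$. The function $h_1\neq1$ has no cyclotomic factor. By Lemma \ref{cont}, the Euler product of the other factors is meromorphic near $\cF+i\R^n$. So a point $\s$ above $\cF$ is singular exactly when $\la\alpha_1,\s\ra$ is singular for $\prod_ph_1(p^{-s},p)$.\fin

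\section{Some applications}

\subsection{A natural boundary without zeros or poles}

The polynomial $h=(1-X_1)(1-X_2)+T^{-1}(X_1+X_2)$ has rank $2$. It is irreducible, being linear in $X_1$ with coprime coefficients. Here $V=\{\sigma_1>0,\ \sigma_2>0\}$, and
$$\zeta(s_1)\zeta(s_2)Z(h;\s)=\prod_p\Bigl(1+\frac{p^{-s_1}+p^{-s_2}}{p\,(1-p^{-s_1})(1-p^{-s_2})}\Bigr)$$
converges absolutely on $V$. With $\beta=1-1/p$, a factor vanishes only when $X_1=(1-\beta X_2)/(\beta-X_2)$. This is impossible for $|X_1|,|X_2|<1$. So the product has no zero and no pole in $V$. By Theorem \ref{rat}, every point of $\partial V$ is nevertheless singular.

\subsection{The cotype zeta function}

For a subgroup $H\subset\Z^d$ of finite index, let $a_d(H)\mid\dots\mid a_1(H)$ be the invariant factors of $\Z^d/H$. Put $z_j=s_1+\dots+s_j-j(d-j)$. Petrogradsky \cite[Theorem 3.1]{Pet} (see also \cite[\S2]{CKK}) proved that
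$$\zeta_{\Z^d}(\s):=\sum_H\prod_{j=1}^da_j(H)^{-s_j}=\zeta(z_1)\cdots\zeta(z_d)\prod_pW_d(p^{-z_1},\dots,p^{-z_{d-1}},p),$$
where
$$W_d(X,T)=\sum_{\tau\in{\mathfrak S}_d}T^{-{\rm inv}(\tau)}\prod_{j\in{\rm Des}(\tau)}X_j .$$
Here ${\rm inv}$ is the number of inversions and ${\rm Des}$ is the set of descents.

\begin{Theoreme}
For $d\ge3$, the function $\zeta_{\Z^d}$ is meromorphic on the tube
$$\sigma_1+\dots+\sigma_j>j(d-j)-1\qquad(1\le j\le d-1),$$
and every boundary point of this tube is singular.
\end{Theoreme}

\pf Work in the variables $z_j$. We have ${\rm inv}(\tau)\ge\#{\rm Des}(\tau)$, with equality for adjacent transpositions. So $V$ is given by $\Re z_j>-1$ for $j<d$. By Theorem \ref{rat} it remains to exclude factors of rank one.

Since $W_d$ has degree one in each $X_j$, its irreducible factors involve disjoint sets of variables. The factor that involves $X_j$ therefore contains the linear term $c_j(T)X_j$ of $W_d$, where $c_j(1)=\binom dj-1\ge2$. If this factor had rank one, it would equal $1+c_jX_j$. Then $c_j$ would divide the coefficient of $X_1\cdots X_{d-1}$, which is the unit $T^{-d(d-1)/2}$. This contradicts $c_j(1)\ge2$.\fin

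\noindent{\bf Remark:} Each $c_j$ contains at least two powers of $T$, so hypothesis (H) of \cite{Del2} fails on every facet.

\subsection{Subgroups of finite abelian groups}

The zeta function of \cite[\S3.3]{BEL}, which counts subgroups of abelian groups of rank at most two, is a product of Riemann zeta factors and
$$\prod_p\bigl(1+p^{a-s_1}-(p^a+1)p^{a-s_1-s_2}\bigr),\qquad a\in\N_0 .$$
The polynomial $1+T^aX_1-T^a(T^a+1)X_1X_2$ has rank $2$. It is irreducible, being linear in $X_2$ with coprime coefficients. By Theorem \ref{rat}, the exact domain of meromorphy is $\{\sigma_1>a,\ \sigma_1+\sigma_2>2a\}$.

\begin{thebibliography}{99}

\bibitem{BEL} G.~Bhowmik, D.~Essouabri and B.~Lichtin. Meromorphic continuation of multivariable Euler products. {\em Forum Math.}, 19:1111--1139, 2007. Numbering follows arXiv:math/0502508.

\bibitem{BSP} G.~Bhowmik and J.-C.~Schlage-Puchta. Essential singularities of Euler products. arXiv:1001.1891.

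\bibitem{CV} A.~Chadozeau and O.~Vel\'asquez Casta\~n\'on. Euler products associated to multivariate rational functions: maximal domain of meromorphy, zeros and poles. {\em Dissertationes Math.}, 611, 2026.

\bibitem{CKK} G.~Chinta, N.~Kaplan and S.~Koplewitz. The cotype zeta function of $\Z^d$. arXiv:1708.08547.

\bibitem{Dahl} G.~Dahlquist. On the analytic continuation of Eulerian products. {\em Ark. Mat.}, 1:533--554, 1952.

\bibitem{Del1} L.~Delabarre. Extension of Estermann's theorem to Euler products associated to a multivariate polynomial. {\em Bull. Soc. Math. France}, 141(2):225--265, 2013.

\bibitem{Del2} L.~Delabarre. On the domain of meromorphy of a multivariate Euler product of Igusa type. arXiv:1004.0360.

\bibitem{dSG} M.~du Sautoy and F.~Grunewald. Zeta functions of groups: zeros and friendly ghosts. {\em Amer. J. Math.}, 124(1):1--48, 2002.

\bibitem{dSW} M.~du Sautoy and L.~Woodward. {\em Zeta Functions of Groups and Rings.} Lecture Notes in Math. 1925, Springer, 2008.

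\bibitem{Est} T.~Estermann. On certain functions represented by Dirichlet series. {\em Proc. London Math. Soc.}, 27:435--448, 1928.

\bibitem{Lan} E.~Landau. \"Uber die Nullstellen der Zetafunktion. {\em Math. Ann.}, 71:548--564, 1912.

\bibitem{Pet} V.~M.~Petrogradsky. Multiple zeta functions and asymptotic structure of free abelian groups of finite rank. {\em J. Pure Appl. Algebra}, 208:1137--1158, 2007.

\bibitem{Tit} E.~C.~Titchmarsh. {\em The Theory of the Riemann Zeta-Function.} Second edition, revised by D.~R.~Heath-Brown. Clarendon Press, Oxford, 1986.

\end{thebibliography}
\end{document}
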